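\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Oo}{\mathcal O}

\title{The number of negative steps in a splitting method of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sheng, Suzuki, and Goldman and Kaper showed that a real splitting method of order greater than two must step backward in time, at least once for each operator. We prove that a method of order $p$ must do so at least $p^2/16-O(p)$ times for each operator. The bound extends to arbitrary real linear combinations of products, when each step is counted with the sign of its weight. In that class it is sharp: the least number of negative steps for one operator is $p^2/16+O(p)$. We also show that processing cannot keep the number of negative steps bounded.
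\end{abstract}

\section{Introduction}

\subsection{Overview}

A \textbf{splitting method} approximates $e^{A+B}$ by a product
\begin{equation}\label{product}
P=e^{a_1A}e^{b_1B}\cdots e^{a_sA}e^{b_sB},\qquad a_i,b_i\in\R .
\end{equation}
More generally, a \textbf{scheme} is a finite sum $M=\sum_k w_kP_k$ of such products, with non-zero real weights $w_k$. We regard these expressions as formal power series in non-commuting letters $A$ and $B$. A scheme has \textbf{order $p$} if $M-e^{A+B}$ contains no word of length at most $p$. Equivalently, the error is $O(h^{p+1})$ whenever $A$ and $B$ are replaced by $h$ times two square matrices.

Call a factor $e^{aA}$ of $P_k$ \textbf{negative} if $w_ka<0$. Let $N_A(M)$ be the number of such factors in all the products of $M$, and define $N_B(M)$ in the same way. For a splitting method, $N_A$ and $N_B$ count the negative $a_i$ and the negative $b_i$. These are the steps that run backward in time, and they are the main obstacle to using splitting for diffusion equations.

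\begin{example}\label{first}
Let $S(h)=e^{hB/2}e^{hA}e^{hB/2}$. Strang's method $S(1)$ has order 2 and no negative factors. With $\gamma=1/(2-2^{1/3})$, the two schemes
\[
S(\gamma)S(1-2\gamma)S(\gamma)\qquad\text{and}\qquad \tfrac43S(\tfrac12)^2-\tfrac13S(1)
\]
have order 4. The first has a negative time step and the second has a negative weight. Both have $N_A=1$.
\end{example}

Sign restrictions of this kind have a long history, surveyed in \cite{BCM}. In \cite{BC}, Blanes and Casas give an elementary proof that negative steps are unavoidable beyond order two. In \cite{Chin06}, Chin shows that a forward method cannot be raised above order two by processing. In \cite{Chin05} and \cite{AHK}, Chin, and Auzinger, Hofst\"atter and Koch, show that a forward method which may also use the flow of $[B,[B,A]]$ has order at most four. In \cite{BLM}, Beauchard, Busnot Laurent and Marbach extend this to a sequence of commutators, each of which raises the barrier by two. The result underlying all of these is the following.

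\begin{theorem}[Sheng \cite{Sheng}, Suzuki \cite{Suzuki}, Goldman and Kaper \cite{GK}]\label{classical}
A scheme of order $p\geq3$ has a negative weight or a negative time step. A splitting method of order $p\geq3$ has $N_A\geq1$ and $N_B\geq1$.
\end{theorem}

Theorem \ref{classical} guarantees one negative step for each operator, however large the order is. It leaves open how many are needed. In particular, could a fixed number of backward steps, together with enough forward steps, give every order? We know of no earlier result that excludes this. Our first theorem shows that the number must grow at least quadratically. Throughout the paper we write
\[
n=\lceil p/2\rceil .
\]

\begin{theorem}\label{single}
In a splitting method of order $p\geq5$, with any number of factors, at least
\[
\frac{(n-1)(n-2)+6}{4}
\]
of the coefficients $a_i$ are negative. The same holds for the coefficients $b_i$.
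\end{theorem}

Sheng's theorem concerns linear combinations of products. In that setting we can determine the answer asymptotically, including the constant. Let $\nu(p)$ be the least value of $N_A(M)$ over all schemes $M$ of order $p$.

\begin{theorem}\label{sharp}
For every $p\geq5$,
\[
\frac{(n-1)(n-2)+6}{4}\ \leq\ \nu(p)\ \leq\ \Big\lfloor\frac{n^2}{4}\Big\rfloor .
\]
In particular $\nu(p)=p^2/16+O(p)$. The least value of $N_A+N_B$ over all schemes of order $p$ is $p^2/8+O(p)$.
\end{theorem}

The upper bounds come from the known extrapolation schemes of \cite{BCR,Chin10}; the lower bounds are what is new. For single products, Theorem \ref{single} is attained when $p=5$ or $6$, but we do not determine the true rate of growth within that smaller class.

A product $P$ has \textbf{effective order $p$} if $ZPZ^{-1}-e^{A+B}$ contains no word of length at most $p$, for some exponential $Z$ of a Lie series. In a long integration the processor $Z$ is used only at the two ends. One might therefore hope to move most of the backward steps into $Z$. Our third theorem limits this.

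\begin{theorem}\label{processed}
If a product of the form \eqref{product} has effective order $p\geq7$, then $N_A\geq(n-2)/2$ and $N_B\geq(n-2)/2$.
\end{theorem}

Theorems \ref{single} and \ref{sharp} rest on two further results, which we state next. Theorem \ref{unique} says that a function of low degree is determined along the whole scheme by its values on the negative steps. Theorem \ref{inject} supplies quadratically many functions that the scheme must tell apart.

\subsection{Theorem \ref{unique}}

Let $\G$ be the group of exponentials of real Lie series in $A$ and $B$. For a word $\omega$ and $g\in\G$, let $c_\omega(g)$ be the coefficient of $\omega$ in $g$. Let $\Oo_d$ be the space of functions on $\G$ spanned by the $c_\omega$ with $\omega$ of length at most $d$. The empty word gives the constant function 1. We write
\[
x=c_A,\qquad y=c_B,\qquad u=y-x,\qquad E(t)=e^{t(A+B)} .
\]
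Thus $x(E(t))=y(E(t))=t$ and $u(E(t))=0$.

A scheme is \textbf{reduced} if each of its products is written as $e^{t_1X_1}\cdots e^{t_\ell X_\ell}$, where the $t_i$ are non-zero and the letters $X_i$ alternate between $A$ and $B$. Any scheme can be reduced by deleting trivial factors and merging neighbors. This does not increase $N_A$ or $N_B$, because a non-zero sum has the sign of at least one of its terms.

A product in a reduced scheme traces a path in $\G$. Put $g_0=1$ and $g_i=g_{i-1}e^{t_iX_i}$. The $i$th \textbf{step} is the arc $g_{i-1}e^{rX_i}$, with $r$ running from $0$ to $t_i$. It is an \textbf{$A$-step} or a \textbf{$B$-step} according to the letter $X_i$, and it is negative if the corresponding factor is negative. The steps of a scheme are the steps of all its products.

\begin{theorem}\label{unique}
Let $M$ be a reduced scheme of order $p$, and let $2d+3\leq p$. If $f\in\Oo_d$ vanishes on every negative $A$-step of $M$, then $f$ vanishes on every $A$-step of $M$, and $f(E(t))=0$ for all $t$.
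\end{theorem}

The case $f=1$ recovers Theorem \ref{classical}. That case amounts to the positivity of $\int u^2\,dx$ along a forward path. This is Sussmann's obstruction in control theory \cite{Sussmann}, whose connection with splitting is developed in \cite{BLM}. We multiply the integrand by a square that vanishes on the unwanted steps, as in the classical theory of Gaussian quadrature.

\subsection{Theorem \ref{inject}}

For a letter $X$, define linear operators $J_X$ and $\partial_X$ by
\[
J_Xc_\omega=c_{\omega X},\qquad \partial_Xc_{\omega X}=c_\omega ,
\]
with $\partial_Xc_\omega=0$ if $\omega$ does not end in $X$. We check in section 2 that they are well defined. Put
\begin{equation}\label{KL}
Kf=f-J_A\partial_Af,\qquad Lf=J_BJ_A\partial_Af .
\end{equation}
Both $Kf$ and $Lf$ are constant along each $A$-step. Making them vanish on one step therefore costs only two linear conditions on $f$.

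\begin{theorem}\label{inject}
Let $M$ be a reduced scheme of order $p$, and let $2m+3\leq p$. Let $f$ be a real polynomial in $x$ and $y$ of degree at most $m$. If $Kf$ and $Lf$ vanish on every $A$-step of $M$, then $f=0$.
\end{theorem}

The proof divides $f$ by the largest possible power of the linear form $u$. This is modeled on the hyperplane section arguments that give lower bounds for Waring rank, as in \cite{CCG}.

\subsection{Organization of the Paper}

Section 2 turns the order conditions into a quadrature formula on $\G$. Theorems \ref{unique} and \ref{inject} are proved in sections 3 and 4. Section 5 deduces Theorems \ref{single} and \ref{sharp}, and section 6 adapts the argument to prove Theorem \ref{processed}. Section 7 compares the bounds with Yoshida's method of order six and with extrapolation.

\section{A quadrature formula on $\G$}

We need one classical fact. A shuffle of two words is an interleaving of their letters that preserves the order within each word.

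\begin{theorem}[Ree \cite{Ree}; see {\cite[Chapter 3]{Reut}}]\label{shuffle}
For $g\in\G$ and words $\omega,\omega'$, the product $c_\omega(g)c_{\omega'}(g)$ is the sum of $c_\eta(g)$ over all shuffles $\eta$ of $\omega$ and $\omega'$, counted with multiplicity. In particular, $\Oo_d\Oo_m\subset\Oo_{d+m}$.
\end{theorem}

The functions $c_\omega$ are linearly independent on $\G$. Indeed, the coefficient of $t_1\cdots t_\ell$ in $c_\omega(e^{t_1X_1}\cdots e^{t_\ell X_\ell})$ is $1$ if $\omega=X_1\cdots X_\ell$, and $0$ otherwise. Hence $J_X$ and $\partial_X$ are well defined. The map $(x,y)$ sends $e^{aA}e^{bB}$ to $(a,b)$, so the polynomials in $x,y$ of degree at most $d$ form a subspace of $\Oo_d$ of dimension $\binom{d+2}{2}$.

The coefficient of $\omega$ in $gX$ is $(\partial_Xc_\omega)(g)$. It follows that
\begin{equation}\label{derivative}
\frac{d}{dr}f(ge^{rX})=(\partial_Xf)(ge^{rX}),\qquad
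\frac{d}{dt}f(E(t))=(\partial_Af+\partial_Bf)(E(t)).
\end{equation}
Thus $\partial_A$ and $\partial_B$ obey the product rule, and $\partial_Au=-1$. From the definitions,
\begin{equation}\label{rules}
\partial_XJ_Xf=f,\qquad \partial_AJ_Bf=\partial_BJ_Af=0,\qquad (J_Xf)(1)=0 .
\end{equation}
In particular $\partial_AKf=\partial_ALf=0$, so $Kf$ and $Lf$ are constant on $A$-steps, as claimed above. Equations \eqref{derivative} and \eqref{rules} also give
\begin{equation}\label{diagonal}
(J_Xf)(E(t))=\int_0^tf(E(r))\,dr .
\end{equation}

For an $A$-step $\sigma$ from $g$ to $ge^{aA}$, write
\[
\int_\sigma f=\int_0^af(ge^{rA})\,dr ,
\]
and let $w_\sigma$ be the weight of the product to which $\sigma$ belongs.

\begin{lemma}\label{quadrature}
If $M$ is a reduced scheme of order $p$ and $f\in\Oo_{p-1}$, then
\[
\sum_\sigma w_\sigma\int_\sigma f=\int_0^1f(E(t))\,dt ,
\]
where the sum is over the $A$-steps of $M$.
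\end{lemma}

\begin{proof}
Let $F=J_Af\in\Oo_p$. The definition of order gives $\sum_kw_kF(P_k)=F(E(1))$. By \eqref{derivative} and \eqref{rules}, $F$ vanishes at $1$, is constant on $B$-steps, and increases by $\int_\sigma f$ along an $A$-step $\sigma$. So $F(P_k)$ is the sum of $\int_\sigma f$ over the $A$-steps of $P_k$. The value $F(E(1))$ is given by \eqref{diagonal}.
\end{proof}

\section{Proof of Theorem \ref{unique}}

Let $f\in\Oo_d$ vanish on the negative $A$-steps. By Theorem \ref{shuffle}, $u^2f^2$ belongs to $\Oo_{2d+2}\subset\Oo_{p-1}$. Since $u(E(t))=0$, Lemma \ref{quadrature} gives
\begin{equation}\label{squares}
\sum_\sigma w_\sigma\int_\sigma u^2f^2=0 .
\end{equation}
The negative steps contribute nothing to this sum. Any other $A$-step $\sigma$, from $g$ to $ge^{aA}$, has $w_\sigma a>0$ and contributes
\[
w_\sigma a\int_0^1(uf)^2(ge^{raA})\,dr\ \geq\ 0 .
\]
Hence $uf$ vanishes on every $A$-step. Now $u(ge^{rA})=u(g)-r$, so $u$ has at most one zero on each $A$-step. By continuity, $f$ vanishes on the whole step.

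Applying Lemma \ref{quadrature} to $f^2$ now gives $\int_0^1f(E(t))^2\,dt=0$. Since $f(E(t))$ is a polynomial in $t$, it is identically zero. \qed

\section{Proof of Theorem \ref{inject}}

Call an $A$-step \textbf{non-final} if another $A$-step comes after it in the same product. The following lemma relates the operator $L$ to the values of a function at the ends of these steps.

\begin{lemma}\label{ends}
Let $M$ be a reduced scheme and let $f\in\Oo_j$ for some $j$.

\noindent\textbf{i.} If $Kf$ and $Lf$ vanish on every $A$-step, then $f$ vanishes at both ends of every non-final $A$-step.

\noindent\textbf{ii.} If $f$ vanishes at both ends of every non-final $A$-step, then $Lf$ vanishes on every $A$-step.
\end{lemma}

\begin{proof}
Put $h=J_A\partial_Af$, so that $f=Kf+h$ and $Lf=J_Bh$. By \eqref{derivative} and \eqref{rules} we have the following two facts.

\smallskip
\noindent\textbf{1.} The function $h$ vanishes at $1$, is constant on each $B$-step, and has the same increment as $f$ along each $A$-step.

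\noindent\textbf{2.} The function $Lf$ vanishes at $1$ and is constant on each $A$-step. Along a $B$-step with coefficient $b$, its increment is $b$ times the value of $h$ on that step.
\smallskip

For part \textbf{i}, let $\sigma$ be a non-final $A$-step. It is followed by a $B$-step $\tau$ with non-zero coefficient, and then by another $A$-step. Thus $Lf$ vanishes at both ends of $\tau$, and fact 2 shows that $h=0$ on $\tau$. So $h$ vanishes at the terminal point of every non-final $A$-step.

At the initial point of $\sigma$, the value of $h$ equals its value at the terminal point of the preceding $A$-step, which is also non-final. If there is no preceding $A$-step, the value is $h(1)$. In both cases it is zero. Since $Kf=0$ on $\sigma$, the function $f=Kf+h$ vanishes at both ends of $\sigma$.

For part \textbf{ii}, let $\sigma$ be any $A$-step. All $A$-steps that precede $\sigma$ in its product are non-final, so $h$ has increment zero along each of them. By fact 1, $h=0$ on every $B$-step that precedes $\sigma$. By fact 2, $Lf=0$ on $\sigma$.
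\end{proof}

\begin{proof}[Proof of Theorem \ref{inject}]
Suppose that $f\neq0$. Write $f=u^jq$, where $j\geq0$ and the polynomial $q(x,y)$ is not divisible by $u=y-x$. Then $q(t,t)$ is not the zero polynomial. Put
\[
F=uq^2\in\Oo_{2m+1} .
\]
Every zero of $f$ is a zero of $F$. By part \textbf{i} of Lemma \ref{ends}, $F$ therefore vanishes at both ends of every non-final $A$-step. By part \textbf{ii}, $LF$ vanishes on every $A$-step. Since $LF\in\Oo_{2m+2}\subset\Oo_{p-1}$, Lemma \ref{quadrature} gives
\[
\int_0^1(LF)(E(t))\,dt=0 .
\]

On the other hand, $\partial_AF=-q^2+2uq\,\partial_Aq$, so $(\partial_AF)(E(t))=-q(t,t)^2$. Applying \eqref{diagonal} twice, we find
\[
\int_0^1(LF)(E(t))\,dt=-\frac12\int_0^1(1-t)^2q(t,t)^2\,dt<0 .
\]
This contradiction shows that $f=0$.
\end{proof}

\section{Proof of Theorems \ref{single} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{sharp}]
We begin with the lower bound. Let $M$ be a scheme of order $p\geq5$. We may assume that $M$ is reduced. Put $d=n-2$, so that $d\geq1$ and $2d+3\leq p$.

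Consider quadruples $(f,\alpha,\beta,\gamma)$, where $f$ is a polynomial in $x,y$ of degree at most $d-1$ and $\alpha,\beta,\gamma\in\R$. They form a vector space of dimension $\binom{d+1}{2}+3$. To each quadruple associate the functions
\[
f_1=Kf+\alpha y^d,\qquad f_2=Lf+\beta+\gamma y .
\]
Both belong to $\Oo_d$ and are constant on each $A$-step. Recording their values on the negative $A$-steps defines a linear map into $\R^{2N_A}$. We claim that this map is injective.

Suppose that all the recorded values are zero. By Theorem \ref{unique}, $f_1$ and $f_2$ vanish on every $A$-step and at every point $E(t)$. Since $Kf\in\Oo_{d-1}$, the polynomial $(Kf)(E(t))$ has degree at most $d-1$. Hence $f_1(E(t))=0$ forces $\alpha=0$. By \eqref{diagonal}, the polynomial $(Lf)(E(t))$ is divisible by $t^2$. Hence $f_2(E(t))=0$ forces $\beta=\gamma=0$. Thus $Kf$ and $Lf$ vanish on every $A$-step, and Theorem \ref{inject} gives $f=0$. This proves the claim.

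Comparing dimensions, we obtain
\begin{equation}\label{count}
2N_A\ \geq\ \binom{d+1}{2}+3=\frac{(n-1)(n-2)+6}{2}.
\end{equation}
Interchanging the letters gives the same bound for $N_B$.

For the upper bound we use extrapolation of Strang's method \cite{BCR,Chin10}, and we recall why it has the required order. Since $S(h)S(-h)=1$, the series $\log S(h)$ is odd in $h$. Therefore
\[
S(1/k)^k=\exp\big(A+B+k^{-2}Z_3+k^{-4}Z_5+\cdots\big),
\]
where $Z_j$ is homogeneous of degree $j$. The coefficient of a word of length at most $2n$ in this series is a polynomial in $k^{-2}$ of degree at most $n-1$. Its constant term is the corresponding coefficient of $e^{A+B}$. By Lagrange interpolation, the scheme
\[
M_n=\sum_{k=1}^nw_kS(1/k)^k,\qquad w_k=\prod_{\substack{1\leq j\leq n\\ j\neq k}}\frac{k^2}{k^2-j^2},
\]
has order $2n\geq p$.

The weight $w_k$ has sign $(-1)^{n-k}$. After reduction, the $k$th product has $k$ factors in $A$ and $k+1$ factors in $B$, all with positive coefficients. Summing over $k=n-1,n-3,\dots$ gives
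\[
N_A(M_n)=\Big\lfloor\frac{n^2}{4}\Big\rfloor,\qquad
N_B(M_n)=\Big\lfloor\frac{n^2}{4}\Big\rfloor+\Big\lfloor\frac n2\Big\rfloor .
\]
Together with \eqref{count}, these prove all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
A splitting method is a scheme with one product and weight $1$. Apply \eqref{count} to each letter.
\end{proof}

\begin{corollary}
Let $p\geq5$ and $\kappa=((n-1)(n-2)+6)/4$.

\noindent\textbf{i.} If a real composition $S(\gamma_1)\cdots S(\gamma_s)$ has order $p$, then at least $\kappa$ of the $\gamma_i$ are negative.

\noindent\textbf{ii.} A real splitting method of order $p$ for $e^{A_1+\cdots+A_r}$, with $r\geq2$, has at least $\kappa$ negative steps for each operator $A_j$.
\end{corollary}

\begin{proof}
In part \textbf{i}, the coefficients of $A$ are the $\gamma_i$. In part \textbf{ii}, set to zero all the operators except $A_j$ and one other.
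\end{proof}

\section{Proof of Theorem \ref{processed}}

Let $P$ have effective order $p\geq7$ with processor $Z\in\G$. Then
\begin{equation}\label{period}
f(ZP)=f(E(1)Z)\qquad\text{for all }f\in\Oo_p .
\end{equation}
If $P=QR$, then $RQ$ has effective order $p$ with processor $ZQ$. We may therefore permute the factors cyclically and merge them, without increasing $N_A$. Both letters survive, because $\sum a_i=\sum b_i=1$. So we may assume that $P$ has the form \eqref{product} with all coefficients non-zero. In this section we let the path of $P$ start at $Z$, so that it ends at $ZP$.

We use functions that are unchanged by the exact flow. Define
\[
(Df)(g)=\frac{d}{dt}f(E(t)g)\Big|_{t=0},
\]
and call $f$ \textbf{invariant} if $Df=0$. Products of invariant functions are invariant. The operator $D$ kills constants and deletes the first letter of a non-empty word. Hence $u$ is invariant, and
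\begin{equation}\label{DJ}
DJ_Xf=J_XDf+f(1).
\end{equation}
By \eqref{period}, an invariant function in $\Oo_p$ takes the same value at the two ends of the path.

Let $f\in\Oo_{p-1}$ be invariant. By \eqref{DJ}, $DJ_Af$ is the constant $f(1)$. Summing increments along the path and using \eqref{period}, we get
\begin{equation}\label{cyclic}
\sum_\sigma\int_\sigma f=(J_Af)(E(1)Z)-(J_Af)(Z)=f(1),
\end{equation}
where $\sigma$ runs over the $A$-steps.

Put $d=n-2\geq2$. Since $u(1)=0$, formula \eqref{cyclic} shows that \eqref{squares} holds for every invariant $f\in\Oo_d$, with all weights equal to $1$. The argument of section 3 then applies. It shows that an invariant $f\in\Oo_d$ which vanishes on the negative $A$-steps vanishes on all $A$-steps.

Now consider pairs $(f,\beta)$, where $\beta\in\R$ and $f$ is a polynomial in $u$ of degree at most $d-1$ with no linear term. These pairs form a space of dimension $d$. The function $\partial_Af$ is invariant and vanishes at $1$. By \eqref{DJ} and \eqref{rules}, the functions $h=J_A\partial_Af$, $Kf$ and $Lf$ are invariant too.

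Suppose that $Kf$ and $Lf+\beta$ vanish on the negative $A$-steps. Then they vanish on all $A$-steps. In particular $Lf+\beta$ vanishes at $Z$, and hence at $ZP$. So $Lf$ has increment zero along every $B$-step, including the last. As in Lemma \ref{ends}, $h$ vanishes on every $B$-step, and $h(Z)=h(ZP)=0$. Thus $f=Kf+h$ vanishes at both ends of every $A$-step.

If $f\neq0$, write $f=u^jq(u)$ with $q(0)\neq0$, and put $F=uq(u)$. Then $F$ vanishes at both ends of every $A$-step, and \eqref{cyclic} gives
\[
0=\sum_\sigma\int_\sigma\partial_AF=(\partial_AF)(1)=-q(0),
\]
a contradiction. Hence $f=0$, and then $\beta=0$.

We have shown that $2N_A$ linear conditions on a space of dimension $d$ have only the trivial solution. Therefore $2N_A\geq n-2$. The bound for $N_B$ follows by symmetry. \qed

\section{Yoshida's method of order six}

For $p=5$ and $p=6$, Theorem \ref{single} requires two negative steps for each operator. In this case the reason is especially simple. If there were just one negative $A$-step, then $y$ would have a constant value $y_0$ on it. Theorem \ref{unique}, applied to $y-y_0$, would give $t-y_0=0$ for all $t$.

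Yoshida's numerically computed solution A in \cite{Yoshida} is the sixth order composition
\[
S(\gamma_3)S(\gamma_2)S(\gamma_1)S(\gamma_0)S(\gamma_1)S(\gamma_2)S(\gamma_3),
\]
with
\[
\gamma_0\approx1.3152,\quad\gamma_1\approx-1.1777,\quad\gamma_2\approx0.2356,\quad\gamma_3\approx0.7845 .
\]
The negative coefficients of $A$ are the two copies of $\gamma_1$. After reduction, the negative coefficients of $B$ are the two copies of $(\gamma_1+\gamma_2)/2$. Thus $N_A=N_B=2$, and no number of additional factors can lower either count.

For the first few orders, Theorem \ref{sharp} gives the following bounds.
\[
\begin{array}{c|cccccc}
p & 5,6 & 7,8 & 9,10 & 11,12 & 13,14 & 15,16\\ \hline
\nu(p)\text{ is at least} & 2 & 3 & 5 & 7 & 9 & 12\\
\nu(p)\text{ is at most} & 2 & 4 & 6 & 9 & 12 & 16
\end{array}
\]

\end{document}
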